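\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sect}{Sect}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\conj}{conj}
\DeclareMathOperator{\vol}{vol}
\newcommand{\step}[2]{\medskip\noindent\textsc{\underline{Step #1}}: \textit{#2}\ }

\title[Sharp density criteria for second order Sobolev spaces]{Sharp density criteria for second order Sobolev spaces without upper curvature bounds}
\author{Claude}
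\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a complete manifold with Ricci curvature at least $-\lambda(r)^2$ and conjugate radius at least $1/\mu(r)$, where $1\le\lambda\le\mu$ are non-decreasing functions of the distance from a point. We prove that $C_c^\infty(M)$ is dense in $W^{2,p}(M)$, $p\geq2$, whenever $\lambda^{-2/p}\mu^{2/p-1}$ is not integrable at infinity. This condition is optimal if $\dim M>p+1$ and $1/(t\lambda^2)$ is integrable at infinity. For $p\leq 2$, and for all $p$ when $\mu=\lambda$, the optimal condition in every dimension is $1/\lambda\notin L^1$. We also show that bounded Ricci curvature alone does not imply density. The main tool is an endpoint version of the Anderson--Cheeger estimate: lower bounds on the Ricci curvature and the injectivity radius give a Lipschitz bound for the metric in harmonic coordinates.
\end{abstract}

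\maketitle
\tableofcontents

\section{Introduction and main results}

Throughout, $(M^m,g)$ is a smooth, connected, complete, non-compact Riemannian manifold with $m\geq2$ and no boundary, and $r$ is the distance from a point $o\in M$. For $1\le p<\infty$, the space $W^{2,p}(M)$ consists of the functions $f$ with $f,|\nabla f|,|\Hess f|\in L^p(M)$, and $W^{2,p}_0(M)$ is the closure of $C^\infty_c(M)$ in it. At first order, completeness suffices for the density of $C_c^\infty(M)$, \cite{Au}. At second order it does not, as Veronelli showed for $p\geq2$, \cite{Ve}. This leads to the following

\begin{problem}
How fast can the geometry of $M$ degenerate at infinity before the equality $W^{2,p}_0(M)=W^{2,p}(M)$ is lost?
\end{problem}

The next proposition lists the best answers we know under pointwise hypotheses. Point (I) is the main theorem of Impera, Rimoldi and Veronelli, \cite{IRV1}, together with its refinement in \cite{IRV2}. Point (II) is due to Honda, Mari, Rimoldi and Veronelli, \cite{HMRV}, after \cite{Ba,IRV1,IRV2} for $p=2$. Point (III) is due to Marini, Meda, Pigola and Veronelli, \cite{MMPV}. Results under integral curvature hypotheses, which we do not consider, can be found in \cite{MMPV,CHL}.

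\begin{proposition}\label{known}
Let $\lambda(t)=D(1+t)$ or, more generally, let $\lambda$ be a non-decreasing function with $\int^\infty dt/\lambda=\infty$ which satisfies the doubling and differential conditions of \cite{IRV2}. Then $W^{2,p}_0(M)=W^{2,p}(M)$ in each of the following cases.
\begin{itemize}
\item[(I)] $p\in[1,\infty)$, and either $|\Ric|\le\lambda(r)^2$ and $\inj\geq i_0/\lambda(r)$ for some $i_0>0$, or $|\Sect|\le\lambda(r)^2$.
\item[(II)] $p\in[1,2]$ and $\Ric\geq-\lambda(r)^2$.
\item[(III)] $p\in(1,\infty)$, $\Ric$ is bounded below by a constant, and $\inj(M)>0$.
\end{itemize}
\end{proposition}

Let $\conj(x)\geq\inj(x)$ be the conjugate radius at $x$, that is, the radius of the largest open ball about $0\in T_xM$ on which $\exp_x$ is a local diffeomorphism. From now on $\lambda,\mu:[0,\infty)\to[1,\infty)$ are \emph{arbitrary} non-decreasing functions with $\lambda\le\mu$, and
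\[
\Lambda_p\doteq\begin{cases}\lambda&\text{if }1\le p\le2,\\ \lambda^{2/p}\mu^{1-2/p}&\text{if }p>2.\end{cases}
\]
Our main result is the following.

\begin{theorem}\label{main}
Let $p\in[1,\infty)$. Suppose that $\Ric\geq-\lambda(r)^2$ on $M$ and, if $p>2$, that $\conj\geq1/\mu(r)$ on $M$. If
\begin{equation}\label{crit}
\int_1^\infty\frac{dt}{\Lambda_p(t)}=\infty,
\end{equation}
then $W^{2,p}_0(M)=W^{2,p}(M)$.
\end{theorem}

The case $\mu=\lambda$ already contains all of Proposition \ref{known}. Indeed, $|\Sect|\le\lambda(r)^2$ implies $\conj\geq1/\lambda(r+1)$, and \eqref{crit} is insensitive to shifts and constant factors. Compared with (I), the upper curvature bound is removed, the injectivity radius is replaced by the conjugate radius, and this radius may decay faster than $1/r$. For example, if $\Ric\geq-1$ and $p=3$, it may decay like $r^{-3}$.

Condition \eqref{crit} cannot be improved, even if one restores the two-sided bounds of (I).

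\begin{theorem}\label{sharp}
\begin{itemize}
\item[(a)] Let $m\geq2$ and $\int_1^\infty dt/\lambda<\infty$. There is a complete $M^m$ with $|\Sect|,|\Ric|\le\lambda(r)^2$ and $\inj\geq1/\lambda(r)$ such that $W^{2,p}_0(M)\neq W^{2,p}(M)$ for every $p\in[1,\infty)$.
\item[(b)] Let $p>2$, $m>p+1$, $\int_1^\infty dt/(t\lambda^2)<\infty$ and $\int_1^\infty dt/\Lambda_p<\infty$. There is a complete $M^m$ with $|\Ric|\le\lambda(r)^2$ and $\inj\geq1/\mu(r)$ such that $W^{2,p}_0(M)\neq W^{2,p}(M)$.
\end{itemize}
\end{theorem}

Part (a) proves the sharpness of (II), which was conjectured in the introduction of \cite{HMRV}. The curvature in \cite{Ve} is of order $-r^4$, and we know of no earlier counterexample with $p<2$. For powers of the distance, the two theorems give an exact threshold.

\begin{corollary}
Let $p>2$, $m>p+1$ and $0<a\le b$. The equality $W^{2,p}_0=W^{2,p}$ holds on every complete $M^m$ satisfying
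\[
\Ric\geq-D^2(1+r)^{2a},\qquad \inj\geq D^{-1}(1+r)^{-b}
\]
for some $D\geq1$ if and only if $2a+(p-2)b\le p$.
\end{corollary}

The growth rates in \cite{IRV1} correspond to the endpoint $a=b=1$ of the critical segment. It was also asked in \cite{HMRV} whether any hypothesis on the injectivity radius is needed when $|\Ric|$ is bounded. This case is excluded in Theorem \ref{sharp}(b), and we answer the question by a separate construction.

\begin{theorem}\label{bounded}
For $m\geq4$ and $p>4$ there is a complete $M^m$ with $|\Ric|\le1$ and $W^{2,p}_0(M)\neq W^{2,p}(M)$.
\end{theorem}

We do not decide whether Theorem \ref{bounded} extends to $2<p\le4$, nor whether Theorem \ref{sharp}(b) extends to $m\le p+1$.

As in \cite{GP,IRV1}, density is obtained from cut-off functions, and these come from a distance-like function. The following statement removes the upper curvature bound from the corresponding second order results of \cite{IRV1,IRV2}.

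\begin{theorem}\label{distlike}
If $\Ric\geq-\lambda(r)^2$, there are $H\in C^\infty(M)$ and $C=C(m)$ such that
\begin{itemize}
\item[(i)] $r+1\le H\le r+7$;
\item[(ii)] $|\nabla H|\le C$ and $|\Delta H|\le C\lambda(r+1)$.
\end{itemize}
If moreover $\conj\geq1/\mu(r)$, then
\begin{itemize}
\item[(iii)] $|\Hess H|\le C\mu(r+1)$.
\end{itemize}
\end{theorem}

Points (i) and (ii) are a variant of a theorem of Bianchi and Setti, \cite{BS}; the main point is (iii). To get it we bound the Christoffel symbols in harmonic coordinates. Under lower bounds on $\Ric$ and $\inj$, Anderson and Cheeger \cite{AC} bound them in $L^q$ for every finite $q$. Honda and Zhang \cite{HZ} recently extended this to RCD spaces, and obtained Lipschitz metrics under a further one-sided sectional curvature bound. We reach $q=\infty$ on smooth manifolds with no further bound. The second variation formula controls the radial part of $\Ric$ against the kernel $|y|^{1-m}$, the Bianchi identity transfers this control to the whole tensor, and $|y|^{1-m}$ is exactly the size of the kernel which recovers $\partial g$ from $\Ric$.

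The exponents in $\Lambda_p$ arise because $\Hess H$ has size $\mu$ pointwise, but only size $\lambda$ in a weighted $L^2$ sense. We interpolate between these two bounds, and the endpoint estimate allows us to do so without loss. The Hessians of the resulting cut-offs need not be uniformly bounded.

Section \ref{S2} contains the estimate in harmonic coordinates. Theorems \ref{distlike} and \ref{main} are proved in Sections \ref{S3} and \ref{S4}, and Theorems \ref{sharp} and \ref{bounded} in Sections \ref{S5} and \ref{S6}. Section \ref{S7} applies Theorem \ref{distlike} to the Omori--Yau principle and to martingale completeness.

\section{Harmonic coordinates under a lower Ricci bound}\label{S2}

In this section and the next, $C$ denotes constants depending only on $m$. We write $\B_R$ for the Euclidean ball of radius $R$ about the origin, and sum over repeated indices. We start from the $W^{1,q}$ harmonic radius estimate of \cite{AC} (see \cite{HH} for the local statement), written after a dilation.

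\begin{proposition}\label{AC}
Given $q>m$ and $\delta>0$, there is $A=A(m,q,\delta)\geq10$ with the following property. Let $(N^m,g)$ be a possibly incomplete manifold with $\Ric\geq-1$. Suppose that $B_2(x)$ is relatively compact and that $\inj\geq2$ on it. Then $x$ is the centre of a harmonic chart with image $\B_4$ in which the components $g_{ij}$ of $A^2g$ satisfy
\begin{equation}\label{small}
\|g_{ij}-\delta_{ij}\|_{L^\infty(\B_4)}+\|\partial g_{ij}\|_{L^q(\B_4)}\le\delta.
\end{equation}
\end{proposition}

\begin{theorem}\label{lip}
There is $\delta=\delta(m)>0$ with the following property. Let $(N^m,g)$ satisfy $\Ric\geq-1$ and contain a harmonic chart, identified with $\B_4$, in which \eqref{small} holds with $q=4m$. Suppose that every unit speed geodesic $\gamma$ with $\gamma(0)\in\B_1$ is defined and minimizing on $[-3,3]$. Then $|\partial g_{ij}|\le C$ on $\B_1$.
\end{theorem}

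\begin{proof}
Fix a point of $\B_1$. After an affine change, we have harmonic coordinates $y\in\B_2$ centred at this point such that $h_{ij}\doteq g_{ij}-\delta_{ij}$ vanishes at $0$. By \eqref{small} and Morrey's inequality,
\begin{equation}\label{holder}
\|\partial h\|_{L^{4m}(\B_2)}+\|h\|_{C^{3/4}(\B_2)}\le C\delta .
\end{equation}
We must bound $\partial h(0)$. Set
\[
s=|y|,\qquad \nu=y/s,\qquad \varrho=d_g(0,\cdot),\qquad T=\Ric+g\geq0,\qquad \tau=T_{ii}.
\]
For small $\delta$, minimizing geodesics from $0$ to points of $\B_1$ stay in $\B_{3/2}$, and $\varrho=(1+O(\delta))s$ on $\B_1$. Fix a radial function $\zeta\in C_c^\infty(\B_1,[0,1])$ equal to $1$ on $\B_{1/2}$.

Call a function \emph{negligible} if it has the form $E=\partial_kF^k+G$, with $F,G$ smooth, $|F|\le C|h||\partial h|$ and $|G|\le C|\partial h|^2$. If $K$ is smooth away from $0$, is supported in $\B_1$ and satisfies $|K|+s|\partial K|\le Cs^{1-m}$, then
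\begin{equation}\label{negl}
\Big|\int KE\,dy\Big|\le C\int_{\B_1}\big(s^{3/4-m}|\partial h|+s^{1-m}|\partial h|^2\big)dy\le C.
\end{equation}
The integration by parts produces no term at the origin because $F(0)=0$. The last bound is H\"older's inequality, since $s^{3/4-m}\in L^{4m/(4m-1)}(\B_1)$ and $s^{1-m}\in L^{2m/(2m-1)}(\B_1)$.

\step{1}{the radial Ricci curvature.}
Let $\gamma$ be a unit speed geodesic with $\gamma(0)=0$, and let $\phi(t)=\min\{1,3-|t|\}$. The second variation formula on $[-3,3]$ gives $\int\phi^2\Ric(\dot\gamma,\dot\gamma)\le2(m-1)$. Since $T\geq0$, it follows that $\int_0^2T(\dot\gamma,\dot\gamma)\le C$. By Bishop's inequality, the volume density in geodesic polar coordinates is at most $C\varrho^{m-1}$. Integrating over all directions, we get
\begin{equation}\label{radial}
\int_{\B_1}s^{1-m}\,T(\nabla\varrho,\nabla\varrho)\,dy\le C.
\end{equation}

\step{2}{comparison of $\nabla\varrho$ and $\nu$.}
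We use the usual chord argument for geodesics of H\"older metrics; cf.\ \cite{LY}. Let $\gamma:[0,L]\to\B_{3/2}$ be the minimizing unit speed geodesic from $0$ to $y\in\B_1\setminus\{0\}$, and let $\|\cdot\|$ be the constant norm defined by $g(y)$. For $0<t\le L$ set $v_t=(\gamma(L)-\gamma(L-t))/t$.

On the convex hull of $\gamma([L-t,L])$, the metric differs from $g(y)$ by at most $C\delta t^{3/4}$. Subarcs of $\gamma$ minimize $g$-length, while their chords minimize $\|\cdot\|$-length. Applying this to $\gamma|_{[L-t,L]}$ and to its two halves, we find that $v_t$, $v_{t/2}$ and $w\doteq2v_t-v_{t/2}$ all have norm $1+O(\delta t^{3/4})$. Hence
\[
4\|v_{t/2}-v_t\|^2=2\|v_{t/2}\|^2+2\|w\|^2-4\|v_t\|^2\le C\delta t^{3/4}.
\]
Taking square roots and summing over $t=2^{-j}L$ gives $|\dot\gamma(L)-y/L|\le C\sqrt\delta$. Thus $|\nabla\varrho-\nu|\le C\sqrt\delta$ and, because $T\geq0$,
\begin{equation}\label{compare}
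T(\nu,\nu)\le2\,T(\nabla\varrho,\nabla\varrho)+C\delta\tau\qquad\text{on }\B_1\setminus\{0\}.
\end{equation}

\step{3}{the Bianchi identity.}
Let
\[
\mathcal L_{ij}=\tfrac12\big(\partial_k\partial_ih_{jk}+\partial_k\partial_jh_{ik}-\partial_k\partial_kh_{ij}-\partial_i\partial_jh_{kk}\big).
\]
The expression of $\Ric$ in terms of the Christoffel symbols shows that $\Ric_{ij}-\mathcal L_{ij}$ is negligible. Moreover $\partial_i(\mathcal L_{ij}-\frac12\mathcal L_{kk}\delta_{ij})=0$ identically. Testing this identity with the vector field $\zeta s^{1-m}y$, for which the boundary term on $\partial\B_\varepsilon$ is $O(\varepsilon)$, we obtain
\[
\int\zeta s^{1-m}\Big(\tfrac12\delta_{ij}-(m-1)\nu_i\nu_j\Big)\mathcal L_{ij}\,dy=\int\zeta's^{2-m}\Big(\tfrac12\delta_{ij}-\nu_i\nu_j\Big)\mathcal L_{ij}\,dy .
\]
The kernel on the right is smooth and compactly supported, so two integrations by parts bound that side by $C$. On the left, \eqref{negl} allows us to replace $\mathcal L$ by $\Ric$, and then by $T$, with a bounded error. By \eqref{radial} and \eqref{compare},
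\[
I\doteq\int\zeta s^{1-m}\tau\,dy\le C+2(m-1)\int\zeta s^{1-m}T(\nu,\nu)\,dy\le C+C\delta I .
\]
The integral $I$ is finite because $g$ is smooth. Hence $I\le C$ for small $\delta$. As $|\Ric_{ij}|\le\tau+C$, we conclude that
\begin{equation}\label{full}
\int\zeta s^{1-m}|\Ric_{ij}|\,dy\le C.
\end{equation}

\step{4}{conclusion.}
In harmonic coordinates $g^{kl}\partial_k\partial_lg_{ij}=-2\Ric_{ij}+O(|\partial g|^2)$. Therefore $\Delta_0h_{ij}+2\Ric_{ij}$ is negligible, where $\Delta_0$ is the Euclidean Laplacian. Let $\Phi$ be the fundamental solution of $\Delta_0$ and let $K=\zeta\,\partial_l\Phi$. Then $\Delta_0K$ is the $l$-th partial derivative of the Dirac mass plus a fixed test function, so that
\[
|\partial_lh_{ij}(0)|\le\Big|\int K\Delta_0h_{ij}\,dy\Big|+C\|h\|_{L^\infty}\le C
\]
by \eqref{holder}, \eqref{negl} and \eqref{full}.
\end{proof}

To pass from the injectivity radius to the conjugate radius we lift the metric to a tangent space, as in \cite{CGT,PWY,IRV1}. The next lemma is known (see \cite{Xu} for sharper estimates), and we include a short proof.

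\begin{lemma}\label{lift}
Suppose that $\conj\geq10$ on $B_{10}(x)\subset M$. Endow $N=\{v\in T_xM:|v|<10\}$ with $\exp_x^*g$. Then $\inj_N(y)\geq2$ whenever $|y|<2$.
\end{lemma}

\begin{proof}
By the Gauss lemma $d_N(0,v)=|v|$. Hence $\exp_y$ is defined on the ball of radius $8$ in $T_yN$, and it is a local diffeomorphism there by hypothesis. By the Gauss lemma again, paths from $y$ of length less than $8$ lift uniquely to paths from $0\in T_yN$, and continuous families lift continuously.

For $|z|<4$, let $S(z)$ be the endpoint of the lift of the path which runs radially from $y$ to $0$ and then from $0$ to $z$. Then $S$ is continuous, $\exp_y\circ S=\mathrm{id}$ and $S(y)=0$. On the ball of radius $2$ in $T_yN$, both $S\circ\exp_y$ and the identity are lifts of $\exp_y$, and they agree at $0$. So they coincide, and $\exp_y$ is injective on this ball.
\end{proof}

\begin{corollary}\label{hess}
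If $\Ric\geq-\sigma^{-2}$ and $\conj\geq\sigma$ on $B_\sigma(x)\subset M$, then every $u\in C^\infty(M)$ satisfies
\[
|\Hess u|(x)\le C\sup_{B_\sigma(x)}\big(\sigma^{-1}|\nabla u|+|\Delta u|+\sigma|\nabla\Delta u|\big).
\]
\end{corollary}

\begin{proof}
Rescale so that $\sigma=10$, and pull $u$ back to the manifold $N$ of Lemma \ref{lift}. Proposition \ref{AC} provides a chart for $(N,A^2g)$ to which Theorem \ref{lip} applies. In this chart the equation $g^{ij}\partial_i\partial_ju=\Delta u$ has uniformly elliptic and uniformly Lipschitz coefficients on $\B_1$. The interior Schauder estimate for $u-u(0)$ gives the required bound for $\partial^2u(0)$. The Christoffel symbols are bounded by Theorem \ref{lip}, and the claim follows.
\end{proof}

\section{Construction of the distance-like function}\label{S3}

\begin{proof}[Proof (of Theorem \ref{distlike})]
We smooth $r$ at the scale $1/\lambda$ by solving a linear equation.

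\step{1}{choice of the scale.}
The function $\ell_0(x)=\inf_{y\in M}\{1/\lambda(r(y))+d(x,y)\}$ is $1$-Lipschitz and satisfies $1/\lambda(r+1)\le\ell_0\le1/\lambda(r)\le1$. By \cite{GW}, there are $\ell,\tilde r\in C^\infty(M)$ with
\[
\ell_0/8\le\ell\le\ell_0/2,\qquad|\nabla\ell|\le1/2,\qquad|\tilde r-r|\le1,\qquad|\nabla\tilde r|\le2 .
\]
Given $x\in M$, write $l=\ell(x)$ and $d_x=d(x,\cdot)$. On $B_l(x)$ we have $l/2\le\ell\le3l/2$ and $\Ric\geq-(2\ell)^{-2}\geq-l^{-2}$. By Laplacian comparison, $\Delta d_x^2\le c_m$ on this ball in the support sense, for a dimensional constant $c_m$. Set $\kappa=4/(27c_m)$.

\step{2}{existence.}
On a smooth relatively compact domain $\Omega$, solve
\begin{equation}\label{resolvent}
\kappa\ell^2\Delta u=u-\tilde r
\end{equation}
with $u=\tilde r$ on $\partial\Omega$. We claim that $E\doteq\max_{\bar\Omega}|u-\tilde r|/\ell\le4$. We may assume that the maximum is attained at $x\in\Omega$. Consider
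\[
b=\tilde r(x)+2l+\frac{El}{2}+\frac{3E}{2l}\,d_x^2 .
\]
On $B_l(x)$ we have $\kappa\ell^2\Delta b\le El/2\le b-\tilde r$. In particular $u\le b$ on $\partial\Omega\cap B_l(x)$. On $\partial B_l(x)\cap\bar\Omega$ we have $u\le\tilde r+3El/2\le b$. The maximum principle gives $u(x)-\tilde r(x)\le2l+El/2$. The same argument applies to $-u$ and $-\tilde r$, so $E\le2+E/2$, as claimed.

Letting $\Omega$ exhaust $M$ and using interior elliptic estimates, we obtain a solution $u\in C^\infty(M)$ of \eqref{resolvent} with $|u-\tilde r|\le4\ell\le2$. The function $H\doteq u+4$ satisfies (i), and \eqref{resolvent} gives
\begin{equation}\label{lap}
|\Delta H|\le C\ell^{-1},\qquad|\nabla\Delta H|\le C\ell^{-2}(1+|\nabla H|).
\end{equation}

\step{3}{the gradient.}
Fix $x$, pass to the metric $l^{-2}g$ and set $w=(H-H(x))/l$. On the unit ball about $x$ we now have $\Ric\geq-1$, $|w|+|\Delta w|\le C$ and $|\nabla\Delta w|\le C(1+|\nabla w|)$. Let $\phi=1-d_x^2$. By the Bochner formula,
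\[
\Delta(\phi^2|\nabla w|^2)\geq2\phi^2|\Hess w|^2-C\phi|\nabla w||\Hess w|-C(1+|\nabla w|^2)\geq-C_1(1+|\nabla w|^2)
\]
in the support sense, with $C_1=C_1(m)$. Hence $G=\phi^2|\nabla w|^2+C_1w^2$ satisfies $\Delta G\geq C_1|\nabla w|^2-C$. It follows that $G\le C$ at an interior maximum, and clearly $G\le C$ on the boundary. Therefore $|\nabla H|(x)\le C$. Together with \eqref{lap}, this proves (ii).

\step{4}{the Hessian.}
Let $\sigma=1/(8\mu(r(x)+1))$, so that $\sigma\le\ell(x)$. On $B_\sigma(x)$ we have $\Ric\geq-\sigma^{-2}$ and $\conj\geq\sigma$. Corollary \ref{hess} and \eqref{lap} give $|\Hess H|(x)\le C/\sigma$, which is (iii).
\end{proof}

\section{Cut-off functions and the density theorem}\label{S4}

In this section the hypotheses of Theorem \ref{main} are in force, $H$ is given by Theorem \ref{distlike}, and $C=C(m,p)$. Fix $f\in C^\infty(M)\cap W^{2,p}(M)$. For integers $k\geq1$ set
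\[
A_k=\{k\le H\le k+1\},\qquad A_k^*=\{k-1\le H\le k+2\},\qquad E_k=\int_{A_k^*}\big(|f|^p+|\nabla f|^p+|\Delta f|^p\big).
\]
These sets are compact, and $\sum_kE_k<\infty$. The first part of the next proof is a localized form of the weighted Bochner argument of \cite{IRV1,HMRV}.

\begin{lemma}\label{weighted}
For every $k$ we have $\int_{A_k}|f|^p|\Hess H|^p\le C\Lambda_p(k+2)^pE_k$.
\end{lemma}

\begin{proof}
Write $\lambda_*=\lambda(k+2)$. On $A_k^*$ we have $\Ric\geq-\lambda_*^2$ and $|\Delta H|\le C\lambda_*$. Fix $\zeta\in C_c^\infty((-1,2),[0,1])$ equal to $1$ on $[0,1]$. For $\varepsilon>0$ let
\[
F=(f^2+\varepsilon)^{1/2},\qquad v=\zeta(H-k)F^p,\qquad G=F^p+|\nabla f|^p+|\Delta f|^p .
\]
The function $t\mapsto(t^2+\varepsilon)^{p/2}$ is convex, so $\Delta F^p\geq-pF^{p-1}|\Delta f|$. Also $|\nabla F^p|\le pF^{p-1}|\nabla f|$. Young's inequality gives $v+|\nabla v|\le CG$ and $\Delta v\geq-C\lambda_*G$. Since $\int_M\Delta v=0$, it follows that $\int_M|\Delta v|\le C\lambda_*\int_{A_k^*}G$. Multiplying the Bochner formula for $H$ by $v$ and integrating, we find
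\[
\int_Mv|\Hess H|^2=\int_M\Big(\tfrac12|\nabla H|^2\Delta v+v(\Delta H)^2+\Delta H\langle\nabla v,\nabla H\rangle-v\Ric(\nabla H,\nabla H)\Big)\le C\lambda_*^2\int_{A_k^*}G .
\]
Letting $\varepsilon\to0$ yields
\begin{equation}\label{L2}
\int_{A_k}|f|^p|\Hess H|^2\le C\lambda_*^2E_k .
\end{equation}
If $p\le2$, the lemma follows from \eqref{L2} and H\"older's inequality for the measure $|f|^pd\vol$. If $p>2$, it follows from \eqref{L2} and the pointwise bound $|\Hess H|^{p-2}\le C\mu(k+2)^{p-2}$ on $A_k$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{main})]
Smooth functions are dense in $W^{2,p}(M)$, \cite{GGP}, so it is enough to approximate $f$ as above. Since $\Lambda_p$ is monotone, \eqref{crit} means that $\sum_k1/\Lambda_p(k+2)=\infty$. For each $n$ we can therefore choose numbers $0\le a_k\le1/\Lambda_p(k+2)$, $k\geq n$, which sum to $1$ and of which only finitely many are non-zero. Fix $\vartheta\in C^\infty(\R,[0,1])$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and define
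\[
\chi_n=1-\sum_{k\geq n}a_k\vartheta(H-k)\in C_c^\infty(M).
\]
Then $0\le\chi_n\le1$, $|\nabla\chi_n|\le C$, and $\chi_n=1$ on $\{H\le n\}$. On $A_k$, $k\geq n$, we have $|\Hess\chi_n|\le Ca_k(1+|\Hess H|)$. Lemma \ref{weighted} gives $\int_M|f|^p|\Hess\chi_n|^p\le C\sum_{k\geq n}E_k$. By the Leibniz rule,
\[
\|f-\chi_nf\|_{W^{2,p}}^p\le C\int_{\{H\geq n\}}\big(|f|^p+|\nabla f|^p+|\Hess f|^p\big)+C\sum_{k\geq n}E_k\longrightarrow0 .\qedhere
\]
\end{proof}

\section{Sharpness of the integral condition}\label{S5}

Following \cite{Ve,HMRV}, we look for an end of finite volume on which a non-zero constant cannot be cut off. In \cite{HMRV}, which builds on \cite{DN}, the obstruction comes from almost conical points. Here we fill the end with small cells which carry no parallel vector field. In case (b) the cells are made from the Riemannian Schwarzschild metric, whose use for surgeries with small Ricci curvature goes back to Anderson, \cite{An}.

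We treat the two cases of Theorem \ref{sharp} together, putting $\mu=\lambda$ in case (a). Let $n=m-1$. Constants, including those implicit in the symbol $\approx$, are independent of the parameters $L$, $Q$ and $k$ below.

\subsection{The cells}
Let $L\geq8$, let $Q\subset\R^n$ be a coordinate box centred at $0$ with sides in $[2L,4L]$, and let $s$ be the distance from $0$ in $\R^n$. The cell $Z$ is obtained from the flat product $Q\times(\R/\beta\Z)$ by changing the region $\{s<L/2\}$.

In case (a) we only use $L=8$ and $\beta=1$. We change the metric inside $\{s<1\}$, in a fixed way, so that it has constant curvature $1$ on some open set.

In case (b) we have $n>p>2$. Let $\beta=2\pi/(n-2)$, and fix a smooth function $\psi$ with values in $[0,1]$, equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$. On $\{s>1/2\}$ consider
\[
V\,d\theta^2+V^{-1}ds^2+s^2g_{\mathbb S^{n-1}},\qquad V(s)=1-\psi(s/L)(2s)^{2-n},\qquad\theta\in\R/\beta\Z .
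\]
Since $\beta=4\pi/V'(1/2)$, this metric closes up smoothly when the circles over $\{s=1/2\}$ are collapsed to points. Its curvature operator has eigenvalues
\begin{equation}\label{eigen}
-V''/2,\qquad-V'/(2s),\qquad(1-V)/s^2 .
\end{equation}
It is the Ricci-flat Schwarzschild metric for $s\le L/4$, and it is flat for $s\geq L/2$. In between, its curvature is $O(L^{-n})$.

In both cases the core $K=\{s\le2\}$ is a fixed compact manifold with boundary, and on $\{s\geq1\}$ the metric is uniformly equivalent to the flat one. Moreover
\begin{equation}\label{cellgeo}
|\Sect|\le C,\qquad|\Ric|\le CL^{-n},\qquad\vol(Z)\approx L^n .
\end{equation}

\begin{lemma}\label{cell}
Let $F_\pm$ be two opposite faces of $Z$. For every smooth vector field $Y$ and every Lipschitz function $w$ on $Z$,
\begin{align}
\int_Z|Y|^p&\le CL^n\int_Z|\nabla Y|^p,\label{poinc}\\
\Big|\int_{F_+}w-\int_{F_-}w\Big|&\le C\int_Z|\nabla w| .\label{trace}
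\end{align}
In case {\rm(a)}, \eqref{poinc} holds for each $p\in[1,\infty)$.
\end{lemma}

\begin{proof}
The curvature operator is invertible at some point of $K$, by construction in case (a) and by \eqref{eigen} in case (b). Thus $K$ carries no non-zero parallel vector field, and Rellich's theorem gives $\int_K|Y|^p\le C\int_K|\nabla Y|^p$. Along a radial segment $1\le s\le s_1$ ending on $\partial Z$, H\"older's inequality gives
\[
\sup|Y|^p\le C\int_1^2|Y|^pds+C\Big(\int_1^{s_1}|\nabla Y|\,ds\Big)^p\le C\int_1^2|Y|^pds+C\int_1^{s_1}|\nabla Y|^ps^{n-1}ds .
\]
Here we used $s_1\le C$ in case (a), and $\int_1^\infty s^{-(n-1)/(p-1)}ds<\infty$ in case (b). Since $s_1\le CL$, integration in polar coordinates proves \eqref{poinc}.

For \eqref{trace}, let $\Omega=Q$ in case (a) and $\Omega=Q\setminus\B_{L/2}$ in case (b). For fixed $\theta$, the trace and Poincar\'e inequalities give $\int_{\partial Q}|w-w_\Omega|\le C\int_\Omega|\nabla w|$, where $w_\Omega$ is the mean of $w$. The constant is uniform, because the inequality is dilation invariant and the domains $L^{-1}\Omega$ are uniformly bi-Lipschitz to one connected Lipschitz domain. The two faces have equal area, so integration in $\theta$ proves \eqref{trace}.
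\end{proof}

\subsection{The manifold}

\begin{proof}[Proof (of Theorem \ref{sharp})]
\step{1}{regularization of $\lambda$ and $\mu$.}
We construct sequences $1\le\lambda_k\le\omega_k\le\mu_k$, $k\geq0$, in each of which consecutive terms are comparable, such that
\begin{equation}\label{seq}
\lambda_k\le\lambda(2^k),\quad\mu_k\le\mu(2^k),\quad\omega_k^p=\lambda_k^2\mu_k^{p-2},\quad\omega_k\le2^k\lambda_k^2,\quad\sum_k\frac{2^k}{\omega_k}<\infty .
\end{equation}
For $B\geq4$ let
\[
\lambda_k=\min_{0\le j\le k}B^{k-j}\lambda(2^j),\qquad\mu_k'=\min_{0\le j\le k}B^{k-j}\mu(2^j).
\]
Consecutive ratios of these sequences lie in $[1,B]$. In case (a) take $B=4$ and $\mu_k=\omega_k=\lambda_k$. Then
\[
\sum_k\frac{2^k}{\lambda_k}\le\sum_k\sum_{j\le k}2^{j-k}\frac{2^j}{\lambda(2^j)}<\infty .
\]
In case (b) let $\eta=2/p$, and choose $B$ with $B^{\min\{\eta,1-\eta\}}\geq4$. If $j$ is the smaller of two indices realizing the minima above, then $\omega_k'\doteq\lambda_k^\eta(\mu_k')^{1-\eta}\geq4^{k-j}\Lambda_p(2^j)$. As before, $\sum2^k/\omega_k'<\infty$. Similarly $\sum\lambda_k^{-2}\le C\sum\lambda(2^j)^{-2}<\infty$. It now suffices to put $\omega_k=\min\{\omega_k',2^k\lambda_k^2\}$ and to define $\mu_k\in[\lambda_k,\mu_k']$ by the equality in \eqref{seq}.

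\step{2}{assembling the cells.}
Set
\[
L_k=8(\mu_k/\lambda_k)^{2/n},\qquad\rho_k=\varepsilon/\mu_k,\qquad\alpha_k=(\mu_k/\omega_k)^{1/(n-1)}\geq1,
\]
with $\varepsilon>0$ to be fixed. On $\R\times(\R/\Z)^{n-1}\times(\R/\beta\Z)$ consider
\[
dt^2+\alpha(t)^2|dx|^2+\rho(t)^2d\theta^2 .
\]
If $n=1$, which happens only in case (a), the middle factor and $\alpha$ are omitted. The smooth functions $\alpha,\rho$ are even, constant on $[-1,1]$, and equal to $\alpha_k,\rho_k$ at $t=2^k$. To define them on $J_k=[2^k,2^{k+1}]$, divide $J_k$ into $2N_k$ equal intervals, where $N_k=\lceil2^k\omega_k\rceil$. Their length is $\approx1/\omega_k$. On the odd-numbered intervals, $\alpha$ and $\rho$ are constant. On each even-numbered one, $\log\alpha$ and $\log\rho$ make the fraction $1/N_k$ of their total change, following a fixed smooth monotone step.

On $J_k$, the first derivatives of $\log\alpha$ and $\log\rho$ are $O(2^{-k})$ and their second derivatives are $O(2^{-k}\omega_k)$. By \eqref{seq}, the sectional curvature there is $O(\lambda_k^2)$. The slices $\{t=\mathrm{const}\}$ have area $\approx1/\omega_k$.

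Note that $L_k/\mu_k\le8/\omega_k$. In case (a) this is an equality, and in case (b) it follows from $2/n<2/p$. We may thus fix $\varepsilon$ so small that, for every $k$ and every odd-numbered interval $I\subset J_k$, the flat manifold $I\times(\R/\Z)^{n-1}$ is tiled by a grid of congruent boxes with sides in $[2L_k\rho,4L_k\rho]$. Replace the product of each box and the circle by the corresponding cell with $L=L_k$, dilated by $\rho$. Do the same symmetrically for $t<0$. Call the resulting manifold $M$, and let $M_k$ be its part over $J_k$.

\step{3}{geometric bounds.}
Call a value of $t$ \emph{good} if its slice misses the modified regions $\{s<L/2\}$ of all cells. Good values fill at least half of each of our intervals. Hence $M$ is complete and, taking $o\in\{t=0\}$, we have $r\geq2^{k-1}$ on $M_k$. By \eqref{cellgeo}, $\vol(M_k)\approx2^k/\omega_k$, so $M$ has finite volume. On $M_k$,
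\[
|\Ric|\le C(\lambda_k^2+L_k^{-n}\rho_k^{-2})\le C\lambda_k^2,\qquad|\Sect|\le C\mu_k^2 .
\]
Balls of radius $1/\mu_k$ centred in $M_k$ have volume at least $C^{-1}\mu_k^{-m}$. Indeed, at this scale the cores are fixed up to bounded dilations, and outside them the metric is uniformly equivalent to a flat product with no short circle factor. By the Cheeger--Gromov--Taylor estimate, \cite{CGT}, $\inj\geq1/(C\mu_k)$ on $M_k$.

After a dilation of $M$ by a large constant we have $r\geq2^k$ on $M_k$, and the constants $C$ are absorbed. Since $\lambda$ and $\mu$ are monotone and at least $1$, the bounds in the statement then hold on all of $M$. A dilation does not affect density, so we continue with the undilated metric.

\step{4}{failure of density.}
For good $t$, let $\bar w(t)$ be the mean of a Lipschitz function $w$ on the slice. Let $P=S\cup S'\subset M_k$, where $S$ lies over an odd-numbered interval and $S'$ over the next one. For any two good slices of $P$,
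\begin{equation}\label{means}
|\bar w(t)-\bar w(t')|\le C\omega_k\int_P|\nabla w| .
\end{equation}
To see this, integrate $\partial_tw$ along intervals of good values, and use the dilation invariant inequality \eqref{trace} to cross each layer of cells.

Let $u\in C^\infty_c(M)$. Apply \eqref{means} to $w=|\nabla u|$, average in $t'$ over the good values of $S$, and integrate over $S'$. Since $S'$ and the good part of $S$ both have volume $\approx\omega_k^{-2}$, we get
\[
\int_{S'}|\nabla u|\le C\int_S|\nabla u|+\frac{C}{\omega_k}\int_P|\Hess u| .
\]
Let $\Sigma_k$ be the union of the cells of $M_k$. By \eqref{seq} we have $L_k^n\rho_k^p\approx\omega_k^{-p}$, so \eqref{poinc} gives $\omega_k\|\nabla u\|_{L^p(\Sigma_k)}\le C\|\Hess u\|_{L^p(\Sigma_k)}$. Applying \eqref{means} to $u$ and summing over all $P\subset M_k$, we obtain
\[
|\bar u(2^{k+1})-\bar u(2^k)|\le C\omega_k\int_{\Sigma_k}|\nabla u|+C\int_{M_k}|\Hess u|\le C\vol(M_k)^{1-1/p}\|\Hess u\|_{L^p(M_k)} .
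\]
As $u$ has compact support, summation over $k$ and H\"older's inequality give
\[
|\bar u(1)|\le C\vol(M)^{1-1/p}\|\Hess u\|_{L^p(M)} .
\]
Both sides are continuous on $W^{2,p}(M)$, so this inequality holds on $W^{2,p}_0(M)$. It fails for $u\equiv1$, which belongs to $W^{2,p}(M)$. Finally, in case (a) the manifold does not depend on $p$.
\end{proof}

\section{An example with bounded Ricci curvature}\label{S6}

We use the Gibbons--Hawking ansatz, \cite{GH}, with infinitely many centres as in \cite{AKL}. Let $W>0$ be harmonic on an open subset of $\R^3$, and let $\xi$ be a connection form on a principal $\R/2\pi\Z$-bundle over it, with $d\xi=\pm*dW$. Then
\begin{equation}\label{GHmetric}
g=W|dx|^2+W^{-1}\xi^2
\end{equation}
is Ricci-flat. If $W-\frac1{2|x-P|}$ extends smoothly across a puncture $P$, then $g$ extends smoothly after one point is added over $P$. This point is an isolated fixed point of the isometric circle action.

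\begin{proof}[Proof (of Theorem \ref{bounded})]
It suffices to treat $m=4$. For larger $m$, take the product with a flat torus and average approximating functions over the torus.

\step{1}{the metric.}
Fix $1<a<p-3$. Let $P_j=(0,0,j^{-a})$ for $j\geq1$, let $R=|x|$, and on $U=\R^3\setminus\{0,\pm P_1,\pm P_2,\dots\}$ define
\[
V(x)=\frac{x_3}{R^3}+\frac12\sum_{j\geq1}\Big(\frac1{|x-P_j|}-\frac1{|x+P_j|}\Big).
\]
Since $\sum|P_j|<\infty$, the series converges and $V$ is harmonic. It is odd in $x_3$, and $|V|\geq|x_3|/R^3$. By the mean value theorem,
\begin{equation}\label{Vbound}
|D^iV|\le C_iR^{-2-i}\qquad\text{on }\{|x_3|\le3R/4\},\quad i\geq0 .
\end{equation}
Moreover $V\in L^1(\B_3)$, because the $j$-th term has norm $O(|P_j|)$ in $L^1(\B_3)$.

The group $H_2(U;\Z)$ is generated by small spheres about the points $\pm P_j$ and by $\{R=2\}$. The periods of $*dV$ on them are $\mp2\pi$ and $0$. So there is a circle bundle over $U$ with a connection $\xi$ such that $d\xi=*dV$. Choose a smooth function $\psi$ of $x_3/R$, with values in $[0,1]$, equal to $0$ for $|x_3|\le R/4$ and to $1$ for $|x_3|\geq R/2$. Define $g$ by \eqref{GHmetric} with
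\[
W=\psi|V|+(1-\psi)R^{-2}\geq\tfrac14R^{-2}.
\]
Adding one point over each $\pm P_j$ gives a smooth manifold $M$ with a proper projection $\pi:M\to\R^3\setminus\{0\}$. It is complete, because $R^{-2}|dx|^2$ is complete.

Where $|x_3|>R/2$ the metric is Ricci-flat. Near any other point $x_0$, put $R_0=|x_0|$ and $x=R_0y$. Then
\[
g=(R_0^2W)|dy|^2+(R_0^2W)^{-1}(R_0\xi)^2,\qquad d(R_0\xi)=*_y\,d(R_0^2V).
\]
By \eqref{Vbound}, on a $y$-ball of fixed radius the functions $(R_0^2W)^{\pm1}$ and $R_0^2V$ are bounded with all their derivatives, uniformly in $x_0$. Locally we can write $R_0\xi=d\theta+\xi_0$, with a $1$-form $\xi_0$ on this ball obeying the same bounds. Hence the curvature is uniformly bounded at these points. Thus $|\Ric|\le C$ on $M$, and a dilation will give $|\Ric|\le1$.

The volume form is $W\,dx\wedge\xi$, so $\{R\le3\}$ has finite volume. Let $f$ be a smooth function of $R$, equal to $1$ for $R\le2$ and to $0$ for $R\geq3$. Then $f\in W^{2,p}(M)$.

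\step{2}{the chain of fixed points.}
Let $q_j\in M$ be the point over $P_j$, and let $D_j$ be the closed Euclidean ball with diameter $[P_{j+1},P_j]$. Its radius is $\approx j^{-a-1}$, and for large $j$ we have $W=V$ on it. We estimate the series defining $V$ on $D_j$. The terms of index $i>2j$ contribute $O(R^{-2})=O(j^{2a})$. For $i\le2j$ with $i\neq j,j+1$ we have $|x-P_i|\geq C^{-1}|i-j|j^{-a-1}$, so these terms contribute $O(j^{a+1}\log j)=O(j^{2a})$. Therefore
\[
C^{-1}j^{2a}\le V\le Cj^{2a}+|x-P_j|^{-1}+|x-P_{j+1}|^{-1}\qquad\text{on }D_j .
\]
It follows that horizontal lifts of segments in $D_j$ have length at most $C(j^{-1}+j^{-(a+1)/2})\le C/j$. Hence $\pi^{-1}(D_j)$ lies in a geodesic ball $B_j$ of centre $q_j$ and radius $C/j$. In particular $q_{j+1}\in B_j$ and
\[
\vol(B_j)\geq2\pi\int_{D_j}V\,dx\geq C^{-1}j^{-a-3}.
\]

\step{3}{failure of density.}
Since $\Ric$ is bounded below and $p>4$, the Bishop--Gromov inequality, Buser's Poincar\'e inequality \cite{Bu} and \cite[Theorem 5.1]{HK} give the Morrey estimate
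\[
\operatorname{osc}_{B_\sigma(q)}w\le C\sigma\vol(B_\sigma(q))^{-1/p}\|\nabla w\|_{L^p(M)},\qquad q\in M,\quad\sigma\le1,
\]
for Lipschitz functions $w$. Let $u\in C_c^\infty(M)$ be invariant under the circle action. Since $q_j$ is an isolated fixed point, $\nabla u(q_j)=0$. Taking $w=|\nabla u|$, we get for large $j$
\[
|u(q_{j+1})-u(q_j)|\le\frac Cj\sup_{B_j}|\nabla u|\le Cj^{-2+(a+3)/p}\|\Hess u\|_{L^p(M)} .
\]
These coefficients are summable because $a+3<p$. Thus $|u(q_J)|\le\varepsilon_J\|\Hess u\|_{L^p(M)}$ for large $J$, where $\varepsilon_J\to0$ is independent of $u$.

Suppose that $f\in W^{2,p}_0(M)$. By averaging, $f$ is a limit of invariant functions in $C_c^\infty(M)$, and the convergence is also pointwise since $p>4$. Then $1=f(q_J)\le\varepsilon_J\|\Hess f\|_{L^p(M)}$ for all large $J$, a contradiction.
\end{proof}

\section{A further application}\label{S7}

In \cite{IRV1,IRV2}, distance-like functions are used to prove the Omori--Yau principle for the Hessian under a two-sided Ricci bound and a lower bound on the injectivity radius. With Theorem \ref{distlike}, the same argument needs no upper curvature bound.

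\begin{corollary}
Suppose that $\Ric\geq-\mu(r)^2$, $\conj\geq1/\mu(r)$ and $\int_1^\infty dt/\mu=\infty$. Then $M$ is martingale complete. Moreover, for every $u\in C^2(M)$ bounded above there are points $x_k$ such that
\[
u(x_k)\to\sup_Mu,\qquad|\nabla u|(x_k)\le C/k,\qquad\Hess u(x_k)\le(C/k)\,g .
\]
\end{corollary}

\begin{proof}
Choose a smooth non-decreasing $\tilde\mu$ with $\mu(t)\le\tilde\mu(t)\le\mu(t+1)$, and let $\Gamma=\int_0^Hdt/\tilde\mu(t)$, with $H$ given by Theorem \ref{distlike} for $\lambda=\mu$. Then $\Gamma$ is positive and proper, $|\nabla\Gamma|\le C$, and $\Hess\Gamma\le\Hess H/\tilde\mu(H)\le Cg$. The existence of such a function implies martingale completeness, \cite[Proposition 5.37]{Em}. For $x_k$ take a maximum point of $u-\Gamma/k$.
\end{proof}

\end{document}
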